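\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sas}{\mathcal{S}\alpha\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\uH}{\underline{H}}
\newcommand{\oH}{\overline{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\biboptions{comma,sort}

\begin{document}

\begin{frontmatter}

\title{Linear Multifractional Stable Motion: exact simulation in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
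The methods in use for simulating Linear Fractional and Multifractional Stable Motions (LFSM and LMSM), among them the Haar series of Hamonier, are approximate. We show that these processes can be simulated exactly, at a cost of optimal order. For every $\al\in(0,2)$ and every H\"older continuous Hurst function $H:[0,1]\to(0,1)$, we construct an algorithm whose output has precisely the law of the symmetric $\al$-stable LMSM at $n$ equally spaced times, and whose expected number of operations is $\mathcal{O}(n)$. Without any regularity of $H$, the cost is $\mathcal{O}(n\log\log n)$. The process is Gaussian conditionally on infinitely many Poisson points. We prove that its conditional covariance dominates a computable diagonal matrix. We then use the corresponding independent noise to absorb, without error, all the points which the algorithm does not generate and all the remainders of a fast summation scheme.
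\end{abstract}

\begin{keyword}
Exact simulation \sep Linear Fractional and Multifractional Stable Motions \sep LePage series \sep Bernoulli factory \sep Fast summation.
\MSC[2020] 60G22 \sep 60G52 \sep 65C10 \sep 65Y20
\end{keyword}

\end{frontmatter}

\section{Introduction and main results}

Fractional and multifractional processes serve as models for signals with long memory and varying roughness, such as network traffic or financial data. To use such a model, one must be able to draw samples from it. For Fractional Brownian Motion this problem was settled long ago: circulant embedding \citep{DH,WC} produces $n$ equally spaced values, with exactly the right law, in $\mathcal{O}(n\log n)$ operations. The situation is different for its heavy-tailed counterparts, Linear Fractional Stable Motion (LFSM, see \citep{SamTaq}) and the Linear Multifractional Stable Motion (LMSM) of Stoev and Taqqu \citep{ST04,AH}. They are simulated by means of Riemann sums \citep{STsim,FLL,MO}, linear processes \citep{WMZ}, Fourier series \citep{BS}, truncated shot noise series \citep{CLL} or wavelet series \citep{Ham}; see also the recent works \citep{PW,MS}. All these schemes are approximate. In this paper we give an exact one, and its cost is only of order $n$.

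We first fix the setting.
\begin{enumerate}
\item The index $\al$ belongs to $(0,2)$, and $\mathrm{Z}_\al$ is a symmetric $\al$-stable ($\sas$) random measure on $\R$ with Lebesgue control measure. Thus $\E\exp(i\int f\,d\mathrm{Z}_\al)=\exp(-\int|f|^\al)$ for $f\in L^\al(\R)$.
\item $H(\cdot)$ is a deterministic function from $[0,1]$ to an interval $[\uH,\oH]\subset(0,1)$. We do not assume that $\uH>1/\al$.
\item Algorithms are understood in the usual model of random variate generation \citep{Dev}. Real numbers are stored exactly. An arithmetic operation, a comparison, a memory access, an evaluation of $\lfloor\cdot\rfloor$, $\exp$, $\log$ or $\cos$, and a draw of a uniform variable on $(0,1)$ each cost one unit. An algorithm may contain finitely many real constants. It \emph{samples} a law if it stops almost surely and its output has exactly that law.
\end{enumerate}
LMSM is the process $Y(t):=X(t,H(t))$, $t\in[0,1]$, where
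\begin{equation}\label{eq:X}
X(t,v):=\int_\R\Big\{(t-s)_+^{v-1/\al}-(-s)_+^{v-1/\al}\Big\}\,\mathrm{Z}_\al(ds),\qquad (t,v)\in\R\times(0,1),
\end{equation}
and $(s)_+^\kappa$ stands for $s^\kappa$ if $s>0$ and for $0$ otherwise. LFSM is the case of a constant $H$.

Our starting point is the work of Hamonier \citep{Ham}. Under the assumption $\uH>1/\al$, he expands the high and low frequency parts of $X$ (the integrals over $s>0$ and $s<0$) in the Haar basis. The partial sums of order $J$ are explicit and have $\mathcal{O}(2^J)$ terms. He proves that, almost surely and for every $\eta>0$, their uniform errors on $[0,1]\times[\uH,\oH]$ are respectively
$$
\mathcal{O}\big(2^{-J(\uH-1/\al)}J^{2/\al+\eta}\big)\qquad\mbox{and}\qquad \mathcal{O}\big(2^{-J(1-\oH)}J^{1/\al+\eta}\big).
$$
The resulting simulation method has two limitations.
\begin{itemize}
\item The error bounds decrease slowly. The two exponents add up to less than $1/2$, and they degenerate when $H$ approaches $1/\al$ or $1$.
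\item No scheme of this type can be exact, even at two times $0<t_1<t_2$. A Haar partial sum, like a Riemann sum, is a linear combination of independent $\sas$ variables, so its spectral measure is atomic \citep[Section~2.3]{SamTaq}. But if $H(t_1)\ne1/\al$, the ratio of the kernels of $Y(t_1)$ and $Y(t_2)$ is analytic and non-constant on $(0,t_1)$, so the spectral measure of $(Y(t_1),Y(t_2))$ is not atomic. For the same reason, Cholesky factorization and circulant embedding have no direct stable analogue.
\end{itemize}
Exact generators are known for one-dimensional stable laws \citep{CMS}, for stable vectors with finitely supported spectral measure \citep{MN}, and for the extrema of stable L\'evy processes \citep{GMU}. We are not aware of a published one for LFSM with $H\neq1/\al$. Our first main result provides one.

\begin{thm}\label{th:main}
Let $\al\in(0,2)$ and $q\ge1$. There is an algorithm which, given $n\ge1$ and the numbers $H(1/n),\dots,H(n/n)$, samples the law of
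$$
\big(Y(1/n),Y(2/n),\dots,Y(1)\big),
$$
and whose cost $\mathcal{T}_n$ satisfies the following bounds.
\begin{itemize}
\item[(i)] If $H$ is H\"older continuous of some order $h\in(0,1]$, and in particular if $Y$ is LFSM, then
$$(\E\,\mathcal{T}_n^q)^{1/q}\le Cn.$$
\item[(ii)] If $H$ is an arbitrary function with values in $[\uH,\oH]$, then
$$(\E\,\mathcal{T}_n^q)^{1/q}\le Cn\log\log(n+2).$$
\end{itemize}
The algorithm and the constant $C$ depend only on $\al,\uH,\oH,q$ and, in case (i), on $h$ and the H\"older constant of $H$.
\end{thm}

The order $n$ is optimal, since $n$ numbers have to be written. It is smaller than the order of the cost of circulant embedding in the Gaussian case.

Theorem~\ref{th:main} is deduced from our second main result, which concerns general $\sas$ vectors. It says that a piecewise polynomial approximation of the kernel, whose error decays polynomially away from the diagonal, can be turned into an exact sampler at a linear extra cost. We write $\br{k}:=1+|k|$, so that $\br{k+k'}\le\br{k}\br{k'}$.

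\begin{thm}\label{th:gen}
Fix $\al\in(0,2)$, $q\ge1$, $\tau\in[0,1)$, $A\ge1$, an integer $M\ge2$ and a real number $P>7+6q/\al$. For $1\le k,j\le N$, let $f_{kj}$ be a real Borel function on $(-1,1)$ and let $p_{kj}(u)=\sum_{r<M}p_{kjr}u^r$ be a real polynomial, with $p_{jj}=0$. Set $e_{kj}:=f_{kj}-p_{kj}$ and assume the following.
\begin{itemize}
\item[(A1)] $f_{jj}=0$ on $[0,1)$, and $A^{-1}|u|^{M-1}\le|f_{jj}(u)|\le A|u|^{-\tau/\al}$ on $(-1,0)$.
\item[(A2)] For $k\ne j$, $e_{kj}$ is of class $\mathcal{C}^M$ and $|e_{kj}|+|e_{kj}^{(M)}|\le A\br{k-j}^{-P}$.
\item[(A3)] Each value $e_{kj}(u)$ can be computed at cost at most $A$, and the linear map
$$\mathcal{P}:(\mu_{jr})_{j\le N,\,r<M}\longmapsto\Big(\sum_{j,r}p_{kjr}\mu_{jr}\Big)_{k\le N}$$
can be evaluated at cost at most $W$.
\end{itemize}
Let $\mathrm{Z}^1,\dots,\mathrm{Z}^N$ be independent $\sas$ random measures on $(-1,1)$ with Lebesgue control measure. Then the law of
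\begin{equation}\label{eq:V}
V=\Big(\sum_{j=1}^N\int_{-1}^1f_{kj}(u)\,\mathrm{Z}^j(du)\Big)_{1\le k\le N}
\end{equation}
can be sampled at a cost $\mathcal{T}$ such that $(\E\,\mathcal{T}^q)^{1/q}\le W+CN$, where $C$ depends only on $\al,q,\tau,A,M,P$.
\end{thm}

The difficulty is that $V$ depends on infinitely many jumps of each $\mathrm{Z}^j$, and a single jump may act on all the coordinates, whereas we can afford on average only a bounded amount of work for each $j$. The proof has three ingredients.
\begin{enumerate}
\item Once the polynomial part of the kernel is set aside, we have to sample a Gaussian vector with a random covariance $\Sigma$, which is an infinite series. Finitely many terms of this series certify that $\Sigma\ge2D$ for a diagonal matrix $D$ (Proposition~\ref{prop:lower}).
\item A Gaussian vector whose covariance is close enough to a diagonal one can be sampled exactly without knowing this covariance. A linear number of unbiased estimates of its entries is enough (Proposition~\ref{prop:gauss}).
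\item We split $\Sigma=(\Sigma^0-D)+(D+E)$, where $\Sigma^0$ is an explicit band matrix. The first term is factorized directly. The second is never computed, and is handled by the previous item.
\end{enumerate}

Several of our tools are borrowed. The conditionally Gaussian form of the LePage series is classical \citep{MP,SamTaq}. Proposition~\ref{prop:lower} is in the spirit of local nondeterminism \citep{Nol}, and it uses vanishing moments as wavelet methods do \citep{AH}. Proposition~\ref{prop:gauss} combines a mixture formula of Robbins and Pitman \citep{RP} with the idea, from the theory of Bernoulli factories \citep{KO,LKPR}, of tossing a coin whose bias is known only through an unbiased estimator. Locating in advance the finitely many exceptions to a bound is the ``record-breaker'' technique of \citep{BCD,CDN}. Our summation scheme is a variant, with fixed order and growing separation, of the fast multipole method \citep{GR}.

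Theorem~\ref{th:gen} is proved in Section~\ref{sec:gen} and Theorem~\ref{th:main} in Section~\ref{sec:main}. Section~\ref{sec:sim} summarizes the simulation method and discusses its scope.

\section{Proof of Theorem~\ref{th:gen}}\label{sec:gen}

In this section, $C$ and $c$ denote positive constants which depend only on $\al,q,\tau,A,M,P$. Random variables are said to be \emph{bounded in $L^s$} if their $L^s$ norms have a bound depending only on these parameters and on $s$. By Minkowski's inequality, it suffices to construct a sampler whose cost, apart from one evaluation of $\mathcal{P}$, is a sum of $\mathcal{O}(N)$ random variables bounded in $L^q$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\subsection{Study of the conditional covariance}

Let $\mathcal{A}:=\{1,\dots,N\}\times\{0,\dots,M\}$, and write $[a]:=k$ when $a=(k,r)$. For $1\le j\le N$ and $u\in(-1,1)$, define $z_j(u)\in\R^{\mathcal{A}}$ by
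$$
z_j(u)_{(k,r)}:=\un_{\{k=j\}}u^r\quad(r<M),\qquad z_j(u)_{(k,M)}:=e_{kj}(u),
$$
and set $\xi:=\sum_j\int z_j\,d\mathrm{Z}^j$. Then
\begin{equation}\label{eq:Vxi}
V_k=\xi_{(k,M)}+\sum_{j}\sum_{r<M}p_{kjr}\,\xi_{(j,r)}.
\end{equation}
Thus $V$ is obtained from $\xi$ at cost $W+\mathcal{O}(N)$, and it remains to sample $\xi$.

Put $\beta:=\al/2$, let $\varphi(u):=\frac{1-\tau}{2}|u|^{-\tau}$, which is a probability density on $(-1,1)$, and let
$$
g_j(u):=\sqrt2\,\big(\Gamma(1-\beta)\varphi(u)\big)^{-1/\al}z_j(u),\qquad u\neq0.
$$
The factor $\varphi^{-1/\al}$ cancels the singularity allowed in (A1). Together with (A2), this gives
\begin{equation}\label{eq:gdecay}
|g_j(u)_a|\le C\br{[a]-j}^{-P}.
\end{equation}
Let $\Pi_1,\dots,\Pi_N$ be independent Poisson processes on $(0,\infty)\times(-1,1)$ with intensity $d\ga\,\varphi(u)du$. Recall that
\begin{equation}\label{eq:laplace}
\int_0^\infty\big(1-e^{-\lambda\ga^{-1/\beta}}\big)\,d\ga=\Gamma(1-\beta)\lambda^\beta,\qquad\lambda\ge0.
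\end{equation}
Hence $\sum_{(\ga,u)\in\Pi_j}\ga^{-1/\beta}$ is a positive $\beta$-stable variable; it is finite and has moments of all orders smaller than $\beta$. We may therefore define the random matrix
$$
\Sigma:=\sum_{j=1}^N\ \sum_{(\ga,u)\in\Pi_j}\ga^{-1/\beta}g_j(u)g_j(u)^\top.
$$

\begin{lemma}\label{lem:lepage}
A random vector whose conditional law given $(\Pi_j)_j$ is $\cN(0,\Sigma)$ has the same law as $\xi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lepage}]
By the exponential formula for Poisson processes and (\ref{eq:laplace}), its characteristic function at $\theta\in\R^{\mathcal{A}}$ is
\begin{align*}
\E\, e^{-\theta^\top\Sigma\theta/2}&=\exp\Big(-\Gamma(1-\beta)2^{-\beta}\sum_j\int|\theta\cdot g_j|^\al\varphi\,du\Big)\\
&=\exp\Big(-\sum_j\int|\theta\cdot z_j|^\al\,du\Big).\qedhere
\end{align*}
\end{proof}

A positive sequence $(\rho_j)_{j\le N}$ is called \emph{tempered} if $\rho_j\le\br{j-k}^2\rho_k$ for all $j,k$. The next result shows that $M+1$ well placed points of each $\Pi_j$ suffice to bound $\Sigma$ from below, with a constant independent of $N$.

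\begin{Prop}\label{prop:lower}
There exist $c_0>0$ and disjoint intervals $I_0,\dots,I_M\subset(-1,1)$ of positive length, depending only on $\al,\tau,A,M,P$, such that for every tempered sequence $\rho$ and all points $u_{ji}\in I_i$,
$$
\sum_{j=1}^N\rho_j\sum_{i=0}^Mg_j(u_{ji})g_j(u_{ji})^\top\ge2c_0\diag\big(\rho_{[a]}\big)_{a\in\mathcal{A}}.
$$
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\delta\in(0,\frac1{2M+1})$, to be fixed below, and set
$$I_0:=[-2\delta,-\delta],\qquad I_i:=[(2i-1)\delta,2i\delta]\quad(1\le i\le M).$$
For $x\in\R^N$, write $\|x\|_\rho^2:=\sum_j\rho_jx_j^2$ and $(\mathcal{K}x)_j:=\sum_k\br{k-j}^{-P}|x_k|$. Since $\sqrt{\rho_j}\le\br{k-j}\sqrt{\rho_k}$, Young's inequality gives
\begin{equation}\label{eq:young}
\|\mathcal{K}x\|_\rho\le\Big(\sum_{k\in\Z}\br{k}^{1-P}\Big)\|x\|_\rho.
\end{equation}
Fix $\theta\in\R^{\mathcal{A}}$. Put $y_k:=\theta_{(k,M)}$, $\psi_j(u):=\sum_{r<M}\theta_{(j,r)}u^r$, and
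$$
\Theta_j(u):=\theta\cdot z_j(u)=\psi_j(u)+\sum_ky_ke_{kj}(u),\qquad\eta_j:=\max_{0\le i\le M}|\Theta_j(u_{ji})|.
$$
We shall bound first $y$, and then the polynomials $\psi_j$, in terms of $\eta$.

For a given $j$, let $\ell_1,\dots,\ell_M$ be the Lagrange polynomials of the nodes $u_{j1},\dots,u_{jM}$, and consider the linear form
$$\Delta f:=f(u_{j0})-\sum_{i=1}^M\ell_i(u_{j0})f(u_{ji}).$$
One has $|\ell_i(u_{j0})|\le(2M+2)^{M-1}$, so $|\Delta\Theta_j|\le C\eta_j$. Moreover $\Delta\psi_j=0$, and (A1) implies that $|\Delta e_{jj}|=|f_{jj}(u_{j0})|\ge A^{-1}\delta^{M-1}$. For $k\ne j$, the remainder formula of Lagrange interpolation and (A2) give $|\Delta e_{kj}|\le C\delta^M\br{k-j}^{-P}$. None of these constants depends on $\delta$. Therefore
$$
|y_j|\le C\delta^{1-M}\eta_j+C\delta\,(\mathcal{K}y)_j .
$$
By (\ref{eq:young}), we can fix $\delta$ so small that the last term has $\|\cdot\|_\rho$-norm at most $\frac12\|y\|_\rho$. From now on constants may depend on this $\delta$, and we have $\|y\|_\rho\le C\|\eta\|_\rho$.

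For $i\ge1$ one has $e_{jj}(u_{ji})=0$, so $|\psi_j(u_{ji})|\le\eta_j+A(\mathcal{K}y)_j$. These $M$ nodes are at mutual distances at least $\delta$. Hence the coefficients of $\psi_j$ are bounded by $C(\eta_j+(\mathcal{K}y)_j)$. Using (\ref{eq:young}) again, we obtain
$$\sum_{a\in\mathcal{A}}\rho_{[a]}\theta_a^2\le C\|\eta\|_\rho^2.$$
Finally, $\varphi$ is bounded on $\bigcup_iI_i$, so $\eta_j^2\le C\sum_i(\theta\cdot g_j(u_{ji}))^2$.
\end{proof}

\subsection{Sampling a Gaussian vector with unknown covariance}

We need two elementary facts.

\begin{lemma}\label{lem:rare}
Let $(\pi_i)$ be a positive probability on a countable set, let $\lambda>0$, and let $\eps_i\in[0,1)$ satisfy $-\log(1-\eps_i)\le\lambda\pi_i$. Draw a Poisson number, with mean $\lambda$, of independent candidates with law $\pi$. Keep each candidate $i$, independently, with probability $-\log(1-\eps_i)/(\lambda\pi_i)$. Then the events ``$i$ is kept at least once'' are independent and have probabilities $\eps_i$.
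\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
The numbers of kept copies of the different indices are independent Poisson variables with means $-\log(1-\eps_i)$.
\end{proof}

For $\lambda\ge0$, let $\mathrm{NB}(\lambda)$ be the law of a variable which, given a standard Gaussian variable $G$, is Poisson with mean $\lambda G^2/2$. The next lemma is a case of the formula of \citep{RP}.

\begin{lemma}\label{lem:chi}
Let $K$ have law $\mathrm{NB}(\lambda)$, let $G_0,G_1,\dots$ be standard Gaussian variables and let $\epsilon$ be a symmetric sign, all independent. Then $\epsilon(G_0^2+\dots+G_{2K}^2)^{1/2}$ has law $\cN(0,1+\lambda)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
One has $\E x^K=(1+\lambda(1-x))^{-1/2}$ for $x\in[0,1]$. The variable is symmetric, and the Laplace transform of its square at $s\ge0$ is
$$(1+2s)^{-1/2}\,\E(1+2s)^{-K}=\big(1+2s(1+\lambda)\big)^{-1/2}.$$
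This is the Laplace transform of $(1+\lambda)G_0^2$.
\end{proof}

Let $w$ be the law on $\Z$ of $\epsilon(\lfloor1/U\rfloor-1)$, where $U$ is uniform on $(0,1)$ and $\epsilon$ is an independent symmetric sign. It is symmetric, it can be sampled at bounded cost, and
\begin{equation}\label{eq:w}
\tfrac14\br{k}^{-2}\le w(k)\le\tfrac12,\qquad k\in\Z.
\end{equation}

\begin{Prop}\label{prop:gauss}
Let $Q$ be a symmetric $N'\times N'$ matrix. Suppose that $Q$ is accessible only through queries. A query at $(a,b)$ returns, independently of everything else, a random variable $\widehat Q_{ab}$ such that
\begin{equation}\label{eq:oracle}
\E\,\widehat Q_{ab}=Q_{ab},\qquad|\widehat Q_{ab}|\le\tfrac14w(a-b)^2.
\end{equation}
Then $Q$ has operator norm at most $1/8$, and $\cN(0,\mathrm{Id}+Q)$ can be sampled by an algorithm with the following properties.
\begin{itemize}
\item[(i)] The numbers $K_{ab}$ of queries at the pairs $(a,b)$ are drawn before any query is made. They are independent geometric variables on $\{0,1,\dots\}$ with means $w(a-b)$.
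\item[(ii)] Apart from the queries, the cost is a sum of $N'$ variables bounded in $L^q$.
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
The bound on the norm follows from $\sum_b|Q_{ab}|\le1/8$. Write $w_{ab}:=w(a-b)$ and
$$\vartheta^\pm_{ab}:=\tfrac12\pm2Q_{ab}/w_{ab}^2\in[0,1].$$
One query lets us toss a coin with success probability $\vartheta^\pm_{ab}$: we compare a uniform variable with $\frac12\pm2\widehat Q_{ab}/w_{ab}^2$.

Consider independent centered Gaussian variables $\zeta^+_{ab}$, $\zeta^-_{ab}$ and $\zeta_a$, where $(a,b)$ runs over all ordered pairs, with
$$
\Var\zeta^\pm_{ab}=\frac{w_{ab}}8\big(1+w_{ab}\vartheta^\pm_{ab}\big),\qquad\Var\zeta_a=1-\frac14\sum_bw_{ab}(2+w_{ab})\ge\frac38 .
$$
Let $(\un_a)$ be the canonical basis of $\R^{N'}$, and set
\begin{equation}\label{eq:zeta}
\zeta:=\sum_a\zeta_a\un_a+\sum_{a,b}\Big(\zeta^+_{ab}(\un_a+\un_b)+\zeta^-_{ab}(\un_a-\un_b)\Big).
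\end{equation}
Whether or not $a=b$, the term indexed by $(a,b)$ has covariance
$$
\frac{w_{ab}(2+w_{ab})}8\big(\un_a\un_a^\top+\un_b\un_b^\top\big)+\frac{Q_{ab}}2\big(\un_a\un_b^\top+\un_b\un_a^\top\big).
$$
Summing, we see that $\zeta$ has law $\cN(0,\mathrm{Id}+Q)$.

Here is a first way to generate $\zeta$. Draw independent variables $K^\pm_{ab}$ with law $\mathrm{NB}(w_{ab})$, and toss $K^\pm_{ab}$ coins with success probability $\vartheta^\pm_{ab}$. By Poisson thinning, the number of successes has law $\mathrm{NB}(w_{ab}\vartheta^\pm_{ab})$. Apply Lemma~\ref{lem:chi} to this number and multiply the result by $(w_{ab}/8)^{1/2}$. This produces $\zeta^\pm_{ab}$.

Write the two Gaussian variables which define $K^+_{ab}$ and $K^-_{ab}$ in polar coordinates. This shows that $K_{ab}:=K^+_{ab}+K^-_{ab}$ is geometric with mean $w_{ab}$. It also shows that, given $K_{ab}$, the variable $K^+_{ab}$ is binomial with parameters $K_{ab}$ and $\cos^2(2\pi U)$, for an independent uniform variable $U$.

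We now obtain the same law without visiting all the pairs. Call $(a,b)$ \emph{active} if $K_{ab}\ge1$. One has $-\log\PR(K_{ab}=0)=\log(1+w_{ab})\le w_{ab}$. So for each $a$ the active pairs $(a,b)$ can be drawn by Lemma~\ref{lem:rare}, with $\lambda=1$ and $\pi=w(a-\cdot)$; candidates outside $\{1,\dots,N'\}$ are discarded. For an active pair, $K_{ab}-1$ is geometric with mean $w_{ab}$, and $\zeta^\pm_{ab}$ are generated as above at cost $\mathcal{O}(K_{ab})$.

Given the set of active pairs, the variables $\zeta^\pm_{ab}$ of the inactive pairs are independent with laws $\cN(0,w_{ab}/8)$, and they are independent of the other terms. The term of an inactive pair in (\ref{eq:zeta}) thus has the diagonal covariance $\frac{w_{ab}}4(\un_a\un_a^\top+\un_b\un_b^\top)$. Consequently, all these terms and the first sum in (\ref{eq:zeta}) may be replaced by a single centered Gaussian vector with independent coordinates. The variance of its $a$-th coordinate is
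$$
1-\frac14\sum_{b=1}^{N'}w_{ab}^2-\frac14\sum_{b:\,(a,b)\text{ active}}w_{ab}-\frac14\sum_{b:\,(b,a)\text{ active}}w_{ab}.
$$
The sums $\sum_bw_{ab}^2$ are read from a table of the partial sums of $w(k)^2$, built at cost $\mathcal{O}(N')$.

Finally, a geometric variable $K$ with mean $x\le1/2$ satisfies
\begin{equation}\label{eq:geom}
\E\,2^K=(1-x)^{-1}\le e^{2x}.
\end{equation}
Hence the variables $\sum_bK_{ab}$ are bounded in every $L^s$. So are the numbers of candidates, and (ii) follows.
\end{proof}

\subsection{Construction of the sampler}\label{sec:construction}

Set $\kappa:=\min\{\frac1{2q},\frac13(\frac1\beta-1)\}>0$. For an integer $m\ge1$, the \emph{slot} $(j,m)$ is the set of the points $(\ga,u)\in\Pi_j$ with $m-1<\ga\le m$. Its cardinality is Poisson with mean $1$, and each of its points can be drawn at bounded cost. We call the slot \emph{overfull} if it has more than $\lceil m^\kappa\rceil$ points. The probability $\eps_m$ of this event satisfies
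\begin{equation}\label{eq:epsm}
\eps_m\le1/(\lceil m^\kappa\rceil+1)!\le1/2,
\end{equation}
so it decreases faster than any power of $m$.

\medskip
\noindent\emph{Step 1.} For each $j$, draw the set of the indices $m$ of the overfull slots, by Lemma~\ref{lem:rare} with $\pi_m=\frac1{m(m+1)}$ and a suitable constant $\lambda$.

\medskip
Given these sets, the slots are independent. From now on, a slot is generated from its conditional law when it is first needed, and it is then stored. For a slot which is not overfull, the cardinality is drawn by rejection; the cost of generating or reading such a slot has exponential tails, uniformly in $(j,m)$. For an overfull slot, the cardinality is drawn by sequential inversion, at a cost proportional to the result. A run of the algorithm has the same law as if the processes $\Pi_j$ had been generated completely in advance and were merely read. We adopt this point of view.

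\medskip
\noindent\emph{Step 2.} For each $j$, read the slots in increasing order until the first integer $\Lambda'_j\ge1$ with the following two properties: no slot $(j,m)$ with $m>\Lambda_j'$ is overfull, and $\Pi_j$ has a point in $(0,\Lambda'_j]\times I_i$ for every $i\in\{0,\dots,M\}$. Compute
$$
\rho_k:=\min_{1\le j\le N}(\Lambda'_j)^{-1/\beta}\br{k-j}^2,\qquad D:=c_0\diag(\rho_{[a]})_{a\in\mathcal{A}}.
$$
The sequence $\rho$ is tempered. Moreover $\rho_j\le(\Lambda_j')^{-1/\beta}\le\ga^{-1/\beta}$ whenever $\ga\le\Lambda_j'$. By Proposition~\ref{prop:lower},
\begin{equation}\label{eq:2D}
\Sigma\ge2D.
\end{equation}

\noindent\emph{Step 3.} Let $R\ge1$ be a constant, which will be fixed in Lemma~\ref{lem:query}. Read the slots $(j,m)$ up to
$$\Lambda_j:=\max\big\{\Lambda'_j,\lceil(R/\rho_j)^{1/\kappa}\rceil\big\}.$$
Let $\Pi_j^0$ be the set of their points and $\nu_j$ its cardinality, and put
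$$
\sigma_j:=\sum_{(\ga,u)\in\Pi^0_j}\ga^{-1/\beta},\qquad L_j:=\big\lceil(R\sigma_j/\rho_j)^{1/(P-7)}\big\rceil\ge1 .
$$
Let $g^0_j(u)$ be the vector $g_j(u)$ in which the coordinates with $\br{[a]-j}>L_j$ are replaced by $0$. Compute the sparse matrix
$$
\Sigma^0:=\sum_{j=1}^N\ \sum_{(\ga,u)\in\Pi_j^0}\ga^{-1/\beta}g^0_j(u)g^0_j(u)^\top .
$$

The matrices $E:=\Sigma-\Sigma^0$ and $Q:=D^{-1/2}ED^{-1/2}$ depend on infinitely many slots. Nevertheless, queries about $Q$ can be answered. We identify $\mathcal{A}$ with $\{1,\dots,(M+1)N\}$ through the lexicographic order, so that
\begin{equation}\label{eq:lex}
\br{a-b}\le(M+1)\br{[a]-[b]}.
\end{equation}
To answer a query at $(a,b)$, draw independently an integer $J$ with law $w(\cdot-[a])$ and the integer $m:=\lfloor U^{-1/\kappa}\rfloor$, whose law is $\pi'_m:=m^{-\kappa}-(m+1)^{-\kappa}$. If $J\notin\{1,\dots,N\}$, return $\widehat Q_{ab}:=0$. Otherwise return
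\begin{equation}\label{eq:query}
\widehat Q_{ab}:=\frac{E'+E''}{w(J-[a])\sqrt{D_{aa}D_{bb}}},
\end{equation}
where
\begin{align*}
E'&:=\sum_{(\ga,u)\in\Pi_J^0}\ga^{-1/\beta}\big(g_J(u)_ag_J(u)_b-g^0_J(u)_ag^0_J(u)_b\big),\\
E''&:=\frac{\un_{\{m>\Lambda_J\}}}{\pi_m'}\sum_{(\ga,u)\in\text{slot }(J,m)}\ga^{-1/\beta}g_J(u)_ag_J(u)_b .
\end{align*}

\begin{lemma}\label{lem:query}
If the constant $R$ is large enough then, conditionally on $(\Pi_j)_j$, the answers to the queries are independent and satisfy (\ref{eq:oracle}).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
Given $(\Pi_j)_j$, the only randomness in an answer comes from its own pair $(J,m)$. This gives independence. Averaging over $(J,m)$ gives $Q_{ab}$. In the estimates which follow, the constants do not depend on $R$.

The sum $E'$ vanishes unless $\br{[a]-J}$ or $\br{[b]-J}$ exceeds $L_J$. By (\ref{eq:gdecay}),
$$
|E'|\le C\sigma_JL_J^{7-P}\br{[a]-J}^{-7}\br{[b]-J}^{-7},
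$$
and $\sigma_JL_J^{7-P}\le\rho_J/R$. If $m>\Lambda_J$, then $m\ge2$ and the slot $(J,m)$ is not overfull. It has at most $2m^\kappa$ points, each with $\ga\ge m/2$. Since $\pi'_m\ge cm^{-1-\kappa}$ and $1+3\kappa\le1/\beta$,
$$
\frac1{\pi'_m}\sum_{(\ga,u)\in\text{slot }(J,m)}\ga^{-1/\beta}\le Cm^{1+2\kappa-1/\beta}\le C\Lambda_J^{-\kappa}\le C\rho_J/R.
$$
Using (\ref{eq:gdecay}) again, we get
$$|E'|+|E''|\le CR^{-1}\rho_J\br{[a]-J}^{-7}\br{[b]-J}^{-7}.$$
As $\rho$ is tempered, $\rho_J\le(\rho_{[a]}\rho_{[b]})^{1/2}\br{[a]-J}\br{[b]-J}$. With (\ref{eq:w}) and (\ref{eq:lex}), this yields
$$
|\widehat Q_{ab}|\le\frac CR\br{[a]-J}^{-4}\br{[b]-J}^{-6}\le\frac CR\br{[a]-[b]}^{-4}\le\frac{C'}R\,w(a-b)^2,
$$
for a constant $C'\ge1$. We fix $R:=4C'$.
\end{proof}

\begin{lemma}\label{lem:moments}
The variables $\Lambda_j'$, $1/\rho_j$, $\Lambda_j$ and $\nu_j$ are bounded in $L^s$ for every $s\ge1$. The variables $\nu_jL_j^2+L_j^3$ are bounded in $L^q$.
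\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
One has $\PR(\Lambda'_j>m)\le\sum_{i>m}\eps_i+(M+1)e^{-cm}$. By (\ref{eq:epsm}), this settles the case of $\Lambda'_j$. The inequality
$$\rho_k^{-s}\le\sum_j(\Lambda'_j)^{s/\beta}\br{k-j}^{-2s}$$
then settles those of $1/\rho_k$ and $\Lambda_k$. The number of points in the first $m$ slots of $\Pi_j$ is Poisson with mean $m$. The Cauchy--Schwarz inequality thus gives $\E\nu_j^s\le C_s\sum_mm^s\,\PR(\Lambda_j=m)^{1/2}$, which is bounded. Finally, $\sigma_j$ is dominated by a positive $\beta$-stable variable with a fixed law, and $3q/(P-7)<\beta$ by the assumption on $P$. The last assertion follows from H\"older's inequality.
\end{proof}

We can now complete the construction and bound its cost.

\begin{proof}[Proof of Theorem~\ref{th:gen}]
By Lemma~\ref{lem:query} and Proposition~\ref{prop:gauss}, $Q$ has norm at most $1/8$. Hence, by (\ref{eq:2D}),
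$$
\Sigma^0-D=\Sigma-D^{1/2}(\mathrm{Id}+Q)D^{1/2}\ge\tfrac78D>0 .
$$
The algorithm ends with two more steps.

\medskip
\noindent\emph{Step 4.} Compute the Cholesky factor of $\Sigma^0-D$, and apply it to a new standard Gaussian vector. Call the result $\xi'$.

\medskip
\noindent\emph{Step 5.} Run the algorithm of Proposition~\ref{prop:gauss} with the queries (\ref{eq:query}). Call its output $\zeta$, and return $\xi'+D^{1/2}\zeta$.

\medskip
The matrices $\Sigma^0$, $D$ and $Q$ are functions of $(\Pi_j)_j$. Conditionally on $(\Pi_j)_j$, the vectors $\xi'$ and $D^{1/2}\zeta$ are independent, centered and Gaussian, with covariances $\Sigma^0-D$ and $D+E$. These add up to $\Sigma$. By Lemma~\ref{lem:lepage} the output has the law of $\xi$, and (\ref{eq:Vxi}) gives a vector with the law of $V$.

It remains to bound the cost of each step.

In Step 1, the number of candidates for each $j$ is Poisson with bounded mean. Testing a candidate $m$ requires the value of $\eps_m$, which costs $\mathcal{O}(m^\kappa)$. This is bounded in $L^q$ under $\pi$, because $\kappa q\le1/2$.

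In Steps 2 and 3, the cost of generating the first $\Lambda_j$ slots of $\Pi_j$ is bounded in $L^q$ by Lemma~\ref{lem:moments}. Since $\rho_k\le1$, an index $j$ matters in the definition of $\rho_k$ only if $\br{k-j}^2\le(\Lambda'_j)^{1/\beta}$. So $\rho$ is computed at cost $\mathcal{O}(\sum_j(\Lambda'_j)^{1/\al})$. Adding up the nonzero terms of $\Sigma^0$ costs $\mathcal{O}(\sum_j\nu_jL_j^2)$.

For Step 4, let $\omega_a:=2(M+1)\max\{L_j:\br{[a]-j}\le L_j\}$. Row $a$ of $\Sigma^0-D$ vanishes in the columns $b<a-\omega_a$. The Cholesky recursion shows that row $a$ of the lower triangular factor has the same property, and that each of its other entries requires a scalar product of length at most $\omega_a$ (this is the envelope method of \citep{GL}). Only the entries with $a-\omega_a\le b\le a$ are stored. The total cost is $\mathcal{O}(\sum_a\omega_a^2)=\mathcal{O}(\sum_jL_j^3)$.

In Step 5, only the queries remain to be considered. Those with $J\notin\{1,\dots,N\}$ have bounded cost, and their number is at most $\sum_a\sum_bK_{ab}$. Let $\nu'_j$ be the number of queries with $J=j$. By Proposition~\ref{prop:gauss}(i) and thinning, it is a sum of independent geometric variables with means $w(a-b)w(j-[a])$, and these means add up to at most $M+1$. By (\ref{eq:geom}), $\nu'_j$ is bounded in every $L^s$. We keep the slots of $\Pi_j$ generated during Step 5 in a list. A query with $J=j$ then costs $\mathcal{O}(\nu_j+\nu'_j)$, plus the cost of generating or reading at most one slot beyond $\Lambda_j$. The numbers $K_{ab}$ and the pairs $(J,m)$ are independent of the slots. Conditionally on them and on Steps 1--3, this last cost therefore has uniform exponential tails. So the total cost of the queries with $J=j$ is bounded in $L^q$.

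In view of Lemma~\ref{lem:moments}, the cost of Steps 1--5 is a sum of $\mathcal{O}(N)$ variables bounded in $L^q$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Write $H_k:=H(k/n)$. The change of variable $s\mapsto ns$ in (\ref{eq:X}) shows that
\begin{equation}\label{eq:scaling}
\big(Y(k/n)\big)_{1\le k\le n}\stackrel{(d)}{=}\big(n^{-H_k}X(k,H_k)\big)_{1\le k\le n}.
\end{equation}
We shall realize $(X(k,H_k))_k$ as a part of a vector (\ref{eq:V}). In case (ii) we put $h:=1$. In both cases we take
\begin{equation}\label{eq:param}
P:=8+6q/\al,\qquad M:=\lceil8(P+1)/h\rceil,\qquad\tau:=\max\{0,1-\al\uH\}.
\end{equation}
In this section, constants depend only on the parameters listed in Theorem~\ref{th:main}. We cut the integral (\ref{eq:X}) at $s=1/2$ and treat the two independent parts in turn.

\subsection{Study of the part $s>1/2$ of the integral}

Let $\Phi(t,v,s):=2^{-1/\al}(t-s)_+^{v-1/\al}$. We parametrize the interval $(j-\frac12,j+\frac12)$ by $s=j+u/2$. The part $s>1/2$ of $(X(k,H_k))_k$ then takes the form (\ref{eq:V}), with
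$$
f_{kj}(u):=\Phi(k,H_k,j+u/2),\qquad1\le k,j\le n.
$$
One has $f_{kj}=0$ for $k<j$, and $f_{jj}(u)=2^{-H_j}(-u)_+^{H_j-1/\al}$. Since $-\tau/\al\le v-1/\al<1/2$ for $v\in[\uH,\oH]$, assumption (A1) holds. For the same reason, if $t-s\ge1/2$, $v\in[\uH,\oH]$ and $i+l+r\le M$, then
\begin{equation}\label{eq:derPhi}
|\partial_t^i\partial_v^l\partial_s^r\Phi(t,v,s)|\le C(t-s)^{1-i-r}.
\end{equation}

\begin{Prop}\label{prop:present}
There are polynomials $p_{kj}$, $1\le k,j\le n$, of degree less than $M$ and equal to $0$ for $k\le j$, for which (A2) and (A3) hold with $A$ independent of $n$. One has $W=\mathcal{O}(n)$ in case (i) and $W=\mathcal{O}(n\log\log(n+2))$ in case (ii).
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:present}]
For $\ell\ge0$, let $B_\ell:=2^{\lfloor(5/4)^\ell\rfloor}$. Then $B_\ell$ divides $B_{\ell+1}$, and $B_{\ell+1}/B_\ell^{5/4}$ stays between two positive constants. The \emph{$\ell$-blocks} are the nonempty sets $\{iB_\ell+1,\dots,(i+1)B_\ell\}\cap\{1,\dots,n\}$, $i\ge0$. Two indices are \emph{$\ell$-close} if their $\ell$-blocks are equal or adjacent; they are then also $(\ell+1)$-close.

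Let $k>j$. If $k$ and $j$ are $1$-close, we set $p_{kj}:=0$. In this case $k-j<2B_1$, and (A2) follows from (\ref{eq:derPhi}). Otherwise there is a unique $\ell\ge0$, the \emph{level} of $(k,j)$, such that $k$ and $j$ are $(\ell+2)$-close but not $(\ell+1)$-close. One then has
\begin{equation}\label{eq:level}
B_{\ell+1}<k-j<2B_{\ell+2}.
\end{equation}
In particular $B_{\ell+1}<n$, so only $\mathcal{O}(\log\log(n+2))$ levels occur. Let $T\ni k$ and $S\ni j$ be the $\ell$-blocks, and let $t_0$ and $s_0$ be their first elements. All the pairs in $T\times S$ have level $\ell$. Set
$$
v_0:=\begin{cases}H_{t_0}&\mbox{in case (i)},\\ \uH+B_\ell^{-1/4}\big\lfloor B_\ell^{1/4}(H_k-\uH)\big\rfloor&\mbox{in case (ii)}.\end{cases}
$$
Since $B_\ell/n\le B_\ell/B_{\ell+1}\le CB_\ell^{-1/4}$, in both cases $|H_k-v_0|\le CB_\ell^{-h/4}$. We define $p_{kj}(u)$ as the value at $(k,H_k,j+u/2)$ of the Taylor polynomial of $\Phi$, of total degree $M-1$, centered at $(t_0,v_0,s_0)$.

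Let us check (A2). On the segment joining these two points, $B_{\ell+1}\le t-s\le2B_{\ell+2}$. Taylor's formula, (\ref{eq:derPhi}) and (\ref{eq:param}) give
$$
|e_{kj}|\le CB_{\ell+2}\Big(\frac{B_\ell}{B_{\ell+1}}+B_\ell^{-h/4}\Big)^M\le CB_{\ell+2}B_\ell^{-2(P+1)}\le CB_{\ell+2}^{-P},
$$
because $B_{\ell+2}\le CB_\ell^{25/16}$. By (\ref{eq:level}), this is at most $C\br{k-j}^{-P}$. Moreover $e_{kj}^{(M)}=f_{kj}^{(M)}$, which is bounded by $C\br{k-j}^{1-M}\le C\br{k-j}^{-P}$.

Let us check (A3). By (\ref{eq:level}), the level of $(k,j)$ differs from $\log_{5/4}\log_2(k-j)$ by a bounded amount, so it is found at bounded cost. The derivatives of $\Phi$ are elementary functions and $M$ is fixed. Hence $e_{kj}(u)$ is computed at bounded cost.

We now evaluate $\mathcal{P}\mu$. View $(\mu_{jr})_{r<M}$ as the linear form which sends $(2(s-j))^r$ to $\mu_{jr}$, on the polynomials in $s$ of degree less than $M$. Store it through its values on $1,s,\dots,s^{M-1}$. For each block $S$, let $\mu_S$ be the sum of these forms over $j\in S$. Adding them level after level, we get all the $\mu_S$ at cost $\mathcal{O}(n+\sum_\ell n/B_\ell)=\mathcal{O}(n)$.

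Consider an $\ell$-block $T$ and a possible value $v_0$; there is one such value in case (i), and there are at most $B_\ell^{1/4}+1$ in case (ii). For each $\ell$-block $S$ such that $T\times S$ has level $\ell$, apply $\mu_S$, in the variable $s$, to the Taylor polynomial centered at $(t_0,v_0,s_0)$. Summing over $S$ gives a polynomial $\Psi_{\ell,T,v_0}(t,v)$ of degree less than $M$. Each triple $(T,S,v_0)$ has bounded cost, and at level $\ell$ the number of triples to examine is
$$
\mathcal{O}\Big(\frac n{B_\ell}\cdot\frac{B_{\ell+2}}{B_\ell}\cdot B_\ell^{1/4}\Big)=\mathcal{O}\big(nB_\ell^{-3/16}\big).
$$
The sum of these bounds over $\ell$ is $\mathcal{O}(n)$.

By construction, $(\mathcal{P}\mu)_k=\sum_\ell\Psi_{\ell,T,v_0}(k,H_k)$, where at each level $T$ and $v_0$ are those associated with $k$. In case (ii), we compute these sums directly, at cost $\mathcal{O}(n\log\log(n+2))$. In case (i), each block carries a single polynomial, which we store in the monomial basis. Starting from the highest level, we add to the polynomial of each block the one already accumulated on the block of the next level which contains it. This costs $\mathcal{O}(\sum_\ell n/B_\ell)=\mathcal{O}(n)$, and it leaves only one polynomial to evaluate for each $k$.
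\end{proof}

\subsection{Study of the part $s\le1/2$ of the integral}

A change of variable makes the kernel smooth both at $s=0$ and at $s=-\infty$. Put
$$\eps:=\tfrac12\min\{\uH,1-\oH\},\qquad\lambda:=\frac{M+1/\al}{\eps},\qquad y(x):=\Big(\frac{1+x}{1-x}\Big)^\lambda .$$
We parametrize $(-\infty,0)$ by $s=-y(x)$ and $(0,1/2)$ by $s=(1+x)/4$, with $x\in(-1,1)$. For $t\ge1$, the part $s\le1/2$ of $X(t,v)$ becomes the sum of the integrals, against two independent $\sas$ random measures on $(-1,1)$, of
\begin{align*}
F_1(t,v,x)&:=\Big(\frac{2\lambda}{1-x^2}\Big)^{1/\al}y(x)^{1/\al}\Big\{(t+y(x))^{v-1/\al}-y(x)^{v-1/\al}\Big\},\\
F_2(t,v,x)&:=4^{-1/\al}\big(t-(1+x)/4\big)^{v-1/\al}.
\end{align*}

\begin{lemma}\label{lem:past}
For $F\in\{F_1,F_2\}$, $(t,v,x)\in[1,n]\times[\uH,\oH]\times(-1,1)$ and $i+l+r\le M$, one has
$$|\partial_t^i\partial_v^l\partial_x^rF(t,v,x)|\le Cn\,t^{-i}.$$
\end{lemma}

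\begin{proof}[Proof of Lemma~\ref{lem:past}]
For $F_2$, this follows from (\ref{eq:derPhi}). For $F_1$, consider the complex polydisc
$$|\tilde t-t|\le t/2,\qquad|\tilde v-v|\le\eps,\qquad|\tilde x-x|\le(1-|x|)/(8\lambda).$$
On it, $|1-\tilde x^2|\ge\frac12(1-|x|)$. Write $y:=y(x)$ and $\tilde y:=y(\tilde x)$. Since $(\log y)'(x)=2\lambda/(1-x^2)$, one has $|\log\tilde y-\log y|\le1$. Hence $|\tilde y|$ and $\operatorname{Re}\tilde y$ are both comparable to $y$. Also $\operatorname{Re}\tilde t\ge1/2$, so $F_1$ extends holomorphically to the polydisc. Set
$$\widetilde F:=\tilde y^{1/\al}\big\{(\tilde t+\tilde y)^{\tilde v-1/\al}-\tilde y^{\tilde v-1/\al}\big\}.$$
If $y\le1$, then $\frac12\le|\tilde t+\tilde y|\le Cn$, and thus $|\widetilde F|\le Cny^{1/\al}+Cy^{\operatorname{Re}\tilde v}\le Cny^\eps$. If $y\ge1$, we write the term in braces as
$$(\tilde v-1/\al)\,\tilde t\int_0^1(s\tilde t+\tilde y)^{\tilde v-1/\al-1}\,ds.$$
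As $|s\tilde t+\tilde y|\ge\operatorname{Re}\tilde y$, we get $|\widetilde F|\le Cny^{\operatorname{Re}\tilde v-1}\le Cny^{-\eps}$. Now $\min\{y,1/y\}\le(1-|x|)^\lambda$. Therefore, on the polydisc,
$$|F_1|\le Cn(1-|x|)^{\lambda\eps-1/\al}=Cn(1-|x|)^M,$$
and Cauchy's inequalities give the lemma.
\end{proof}

Let $n_0:=\lceil n^{1/8}\rceil$. Cut each of the two copies of $(-1,1)$ into $n_0$ intervals of equal length, and label the $2n_0$ intervals by $j=1-2n_0,\dots,0$. Let $x_j$ be the center of the interval $j$, and let $F^{(j)}\in\{F_1,F_2\}$ be the corresponding kernel. The part $s\le1/2$ of $(X(k,H_k))_k$ takes the form (\ref{eq:V}), with
$$
f_{kj}(u):=n_0^{-1/\al}F^{(j)}(k,H_k,x_j+u/n_0),\qquad1\le k\le n,\quad1-2n_0\le j\le0 .
$$

\begin{Prop}\label{prop:past}
For these indices $(k,j)$, there are polynomials $p_{kj}$ of degree less than $M$ for which (A2) and (A3) hold with $A$ independent of $n$ and $W=\mathcal{O}(n)$.
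\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:past}]
We associate a point $(t_0,v_0)$ with each $k$. If $k\le n^{1/2}$, it is $(k,H_k)$. We group the integers of $(n^{1/2},n]$ into consecutive blocks of length $\lceil n^{3/8}\rceil$, the last one possibly shorter. For $k$ in such a block, $t_0$ is the first element of the block and $v_0:=\uH+\lfloor n_0(H_k-\uH)\rfloor/n_0$. There are $\mathcal{O}(n^{3/4})$ possible points $(t_0,v_0)$, and in all cases
$$0\le k-t_0\le n^{-1/8}t_0,\qquad|H_k-v_0|\le n^{-1/8}.$$
Let $p_{kj}(u)$ be the value at $(k,H_k,x_j+u/n_0)$ of the Taylor polynomial of $n_0^{-1/\al}F^{(j)}$, of total degree $M-1$, centered at $(t_0,v_0,x_j)$. By Lemma~\ref{lem:past} and (\ref{eq:param}),
$$|e_{kj}|+|e_{kj}^{(M)}|\le Cn^{1-M/8}\le Cn^{-P}.$$
This proves (A2), since $\br{k-j}\le3n$. The derivatives of $F_1$ and $F_2$ are elementary functions, so $e_{kj}(u)$ is computed at bounded cost.

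To evaluate $\mathcal{P}\mu$, we form for each point $(t_0,v_0)$ the polynomial in $(t,v)$ obtained by replacing $u^r$ with $\mu_{jr}$ in these Taylor polynomials and summing over $j$. This costs $\mathcal{O}(n^{3/4}n_0)=\mathcal{O}(n^{7/8})$. It then remains to evaluate one polynomial for each $k$.
\end{proof}

The two parts can now be assembled.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the index set $\{1-2n_0,\dots,n\}$, which has $N\le3n$ elements. For $k\ge1$, the functions $f_{kj}$ and $p_{kj}$ have been defined above. For $k\le0$, we add auxiliary coordinates by setting $f_{kk}:=\un_{(-1,0)}$, $f_{kj}:=0$ for $j\ne k$, and $p_{kj}:=0$ for all $j$. Assumption (A1) holds for every index. Assumptions (A2) and (A3) follow from Propositions~\ref{prop:present} and~\ref{prop:past}, with $W=\mathcal{O}(n)$ in case (i) and $W=\mathcal{O}(n\log\log(n+2))$ in case (ii). Theorem~\ref{th:gen} provides a sampler of $V$ with the required cost. The coordinates $(V_k)_{1\le k\le n}$ have the law of $(X(k,H_k))_{1\le k\le n}$. By (\ref{eq:scaling}), it suffices to return $(n^{-H_k}V_k)_{1\le k\le n}$.
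\end{proof}

\section{The simulation method}\label{sec:sim}

The complete procedure reads as follows.
\begin{enumerate}
\item Generate finitely many Poisson points for each of the $N\le3n$ cells, and form the diagonal matrix $D$ and the band matrix $\Sigma^0$ (Steps 1--3 of Section~\ref{sec:construction}).
\item Sample $\cN(0,\Sigma^0-D)$ by Cholesky factorization, sample $\cN(0,D+E)$ by Proposition~\ref{prop:gauss}, and add the two vectors (Steps 4 and 5).
\item Apply (\ref{eq:Vxi}) by means of the summation schemes of Section~\ref{sec:main}, and rescale as in (\ref{eq:scaling}).
\end{enumerate}

Replacing $F_1$ by $0$ gives an exact sampler, with the same cost, for the high frequency part of LMSM studied in \citep{Ham}. Theorem~\ref{th:gen} also applies beyond the fractional setting. For instance, consider the stationary moving average $\int g(t-s)\,\mathrm{Z}_\al(ds)$ with $g(x)=(x)_+^de^{-x}$ and $d>-1/\al$, at the times $t=1,\dots,n$. Take $f_{kj}(u)=2^{-1/\al}g(k-j-u/2)$ for $j\ge1$. Represent the whole past by one more cell, with an auxiliary coordinate and
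$$f_{k0}(u)=y'(u)^{1/\al}g\big(k-\tfrac12+y(u)\big),\qquad y(u)=\frac{1+u}{1-u}.$$
For $k\neq j$, the function $f_{kj}$ and each of its derivatives decay exponentially in $|k-j|$, uniformly in $u$. Assumptions (A1)--(A3) thus hold with $p_{kj}=0$, $\tau=\max\{0,-\al d\}$ and any integer $M\ge\max\{2,d+1\}$. The cost is again $\mathcal{O}(n)$.

Let us state the limits of these results. They concern symmetric noise and equally spaced times. The algorithm produces the law of the sampled values, and not a joint realization with $\mathrm{Z}_\al$. Finally, we have determined the order of the cost in $n$ in the real number model, with no attempt to optimize the constants. The choices (\ref{eq:param}) make them very large, and we do not claim that the algorithm, as it stands, competes with approximate schemes at practical sample sizes.

\end{document}
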